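\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The semicircle law for distance matrices]{The semicircle law for random distance matrices of metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the limiting eigenvalue distribution of the matrix of distances between $N$ independent random points of a fixed metric measure space. For a compact homogeneous space, we show that Wigner's semicircle law is the only possible limit with finite non-zero variance, and that it holds if and only if the tail sums of the squared eigenvalues of the distance operator are slowly varying. The semicircle law does hold for a rotation invariant metric on the circle, which answers a question of Vershik and Petrov. For an arbitrary space, a limit with finite non-zero variance is of Wigner type unless the matrices are asymptotically diagonal, and we find exactly which laws occur in each case. For submanifolds of Euclidean space we obtain a universal heavy-tailed law, with the asymptotics predicted by Bogomolny, Bohigas and Schmit.
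\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a metric measure space, by which we mean a separable metric space with a Borel probability measure. Let $x_1,x_2,\dots$ be independent points with law $\mu$, and let $D_N=(d(x_i,x_j))_{i,j\leq N}$. By a theorem of Gromov and Vershik~\cite{Gr,Ve}, the laws of the matrices $D_N$ determine the space, and Gadgil and Krishnapur~\cite{GK} showed that this correspondence is asymptotically bi-Lipschitz. Thus every metric measure space is a random matrix ensemble, and Vershik asked how its eigenvalues are distributed (see~\cite{BBS,Ve}).

This paper is motivated by a question that Vershik and Petrov~\cite[\S3]{VP} single out as fundamental: is there a metric measure space whose limit spectrum is the semicircle law, or a similar law of random matrix theory? We read this as in Wigner's theorem, giving each eigenvalue mass $1/N$. (The spectral measures defined in~\cite{VP} give each eigenvalue mass $1$, so their limits are discrete and describe only the largest eigenvalues.) Independent entries with values in $[1,2]$ give distance matrices that obey the semicircle law, but these do not come from any metric measure space. Indeed, separability forces the eigenvalue distribution of $D_N/\sqrt N$ to collapse to a point.

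We show that the answer is nevertheless positive, and we characterise the compact homogeneous spaces for which the semicircle law holds. Namely, let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of the integral operator with kernel $d$, in order of decreasing absolute value, and let
$$w(N)=\sum_{k>N}\lambda_k^2.$$
For such a space, the semicircle law holds with some normalisation \emph{if and only if $w$ is slowly varying}. In that case it holds for $D_N/\sqrt{Nw(N)}$. No other law with finite non-zero variance can occur (Theorem~\ref{homog}). This is an analogue of the classical description of the domain of attraction of the normal law. There is an example on the circle, with a rotation invariant metric that induces the usual topology (Theorem~\ref{exist}).

For a general space we prove a dichotomy, with no hypothesis on the space or on the normalisation (Theorem~\ref{dich}). If a limit has finite non-zero variance, there are two possibilities. Either the scale is $\sqrt N$ times a slowly varying sequence and the limit is of \emph{Wigner type}, i.e., it is a limit of the laws of Wigner matrices with variance profiles; or the scale is slowly varying and the matrices are asymptotically diagonal. Every law of Wigner type occurs in the first way, and every law occurs in the second (Theorems~\ref{exist} and~\ref{ultra}). Any other regularly varying scale forces a heavy tail. Finally, in Section~\ref{euclid} we find the limit law for $n$-dimensional submanifolds of Euclidean space. We prove the asymptotics at zero and at infinity that Bogomolny, Bohigas and Schmit~\cite{BBS} derived heuristically and tested numerically.

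We remark that the largest eigenvalues of $D_N/N$ converge to the $\lambda_k$ when $d$ is square integrable, by a theorem of Koltchinskii and Gin\'e~\cite{KG}. Limit laws for the bulk of the spectrum of a kernel matrix are known when the kernel or the space changes with $N$: see Bordenave~\cite{Bo} for kernels of shrinking range, and El Karoui~\cite{EK}, Cheng and Singer~\cite{CS} and Do and Vu~\cite{DV} for growing dimension. In particular, Cheng and Singer found that the components of high degree of an inner product kernel give a semicircle, and the sufficiency of our criterion rests on the same mechanism. The necessity uses the fact that the space is fixed, so that each $D_n$ is a random principal submatrix of every later $D_N$.

\section{Limit laws of distance matrices}

In this section we recall some facts about spectra and define limit laws. We then show that any continuous kernel can be turned into a metric at negligible cost, and we introduce the laws of Wigner type.

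\subsection{Spectra of symmetric matrices}
Let $A$ be a real symmetric $N\times N$ matrix. We write $L(A)$ for the probability measure giving mass $1/N$ to each eigenvalue, $\|A\|$ for the operator norm, and $|A|_2^2=N^{-1}\sum|A_{ij}|^2$. Further, $A^\circ$ is $A$ with its diagonal replaced by zero, and $A^{(n)}$ is the leading $n\times n$ submatrix.

The distribution functions of $L(A)$ and $L(B)$ differ by at most $\rank(A-B)/N$. The Hoffman--Wielandt inequality gives $W_2(L(A),L(B))\leq|A-B|_2$, where $W_2$ is the quadratic Wasserstein distance (see~\cite[Appendix A]{BS} for both facts).

For sequences of random symmetric matrices, we write $A_N\approx B_N$ if $L(A_N-B_N)$ tends to the point mass at $0$ in probability. Equivalently, $A_N-B_N=R_N+E_N$, where $\rank(R_N)/N$ and $\|E_N\|$ tend to $0$ in probability. In place of the condition on $\|E_N\|$, it suffices that $|E_N|_2\to0$, or that $E_N$ is semidefinite with trace $o(N)$. The relation is compatible with sums, and it passes to principal submatrices of size proportional to $N$. It implies that $L(A_N)$ and $L(B_N)$ have the same limits, both in probability and in mean.

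\subsection{Limit laws}
\begin{definition}
A probability measure $\nu$ is a \emph{limit law} of $X$, with \emph{scale} $a_N>0$ and \emph{centring} $c_N\in\R$, if $L(A_N)\to\nu$ weakly, almost surely, where
$$A_N=(D_N-c_NI)/a_N.$$
\end{definition}

Changing one point changes $A_N$ by a matrix of rank at most $2$. By the bounded differences inequality, each value of the distribution function of $L(A_N)$ is within $\epsilon$ of its mean, except with probability $2e^{-N\epsilon^2/2}$. Hence it is equivalent to require that $\E L(A_N)\to\nu$.

A positive sequence $a_N$ is \emph{regularly varying of index $\alpha$} if $a_n/a_N\to t^\alpha$ whenever $N\to\infty$ and $n/N\to t\in(0,\infty)$. It is \emph{slowly varying} if $\alpha=0$. In that case Potter's bound~\cite[Theorem 1.5.6]{BGT} gives $a_m\leq Ca_N\sqrt{N/m}$ for $1\leq m\leq N$.

\begin{lemma}\label{sqrt}
For every space, $D_N/\sqrt N\approx0$. Hence a limit law that is not a point mass has scale $a_N=o(\sqrt N)$.
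\end{lemma}
\begin{proof}
Given $\epsilon>0$, choose a measurable $\pi:X\to X$ with finite image so that $d(x,\pi x)\leq\epsilon$ outside a set of measure $\epsilon$. The matrix $(d(\pi x_i,\pi x_j))$ has bounded rank. Its entries are within $2\epsilon$ of those of $D_N$, except in the rows and columns of the points in the exceptional set.
\end{proof}

\subsection{Metrics from kernels}

\begin{lemma}\label{metrise}
Let $Y$ be a compact subset of a Euclidean space, and let $\Psi$ be a continuous symmetric function on $Y\times Y$. There is a metric $d$ inducing the topology of $Y$ such that, for every probability measure on $Y$ and every sequence $a_N\to\infty$,
$$D_N/a_N\approx(\Psi(x_i,x_j))/a_N.$$
This metric is invariant under the Euclidean isometries of $Y$ that preserve $\Psi$.
\end{lemma}
\begin{proof}
We may assume that $Y$ has diameter at most $1$. Let
$$\Psi_0(x,y)=\Psi(x,y)-\tfrac12\Psi(x,x)-\tfrac12\Psi(y,y),$$
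and let $m(t)$ be the supremum of $|\Psi_0(x,y)-\Psi_0(x,z)|^2$ over all $x,y,z$ with $|y-z|\leq t$. Put
$$\omega(t)=\sum_{j\geq1}\bigl(2^{-j}+2m(2^{1-j})-2m(2^{-j})\bigr)(1-e^{-2^jt}).$$
This function is bounded, continuous, increasing and concave. Considering the terms with $2^jt\geq1$, we see that $\omega\geq m$ on $[0,1]$. So $\sigma(x,y)=\omega(|x-y|)$ is a metric, and $d=\Psi_0+4\sqrt\sigma$ lies between $3\sqrt\sigma$ and $5\sqrt\sigma$.

To check the triangle inequality, we may assume that $\sigma(y,z)\leq\sigma(x,y)$. Then $\sqrt{\sigma(x,z)}\leq\sqrt{\sigma(x,y)}+\frac12\sqrt{\sigma(y,z)}$, and hence
$$d(x,z)\leq d(x,y)+3\sqrt{\sigma(y,z)}\leq d(x,y)+d(y,z).$$

The kernels $e^{-c|x-y|}$ are positive definite, so $\sigma$, and therefore $\sqrt\sigma$, is of negative type. For $o\in Y$, the matrix with entries $\sqrt{\sigma(x_i,o)}+\sqrt{\sigma(x_j,o)}-\sqrt{\sigma(x_i,x_j)}$ is thus positive semidefinite, with trace $O(N)$. The matrix $D_N-(\Psi(x_i,x_j))$ is $-4$ times this one, up to a matrix of rank at most $2$.
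\end{proof}

\subsection{Laws of Wigner type}
A \emph{profile} is a bounded, measurable, symmetric function $S\geq0$ on the square of a probability space. Let $\nu_S$ be the symmetric law with moments
\begin{equation}\label{trees}
\int\lambda^{2k}\,d\nu_S=\sum_T\int\prod_{uv\in T}S(y_u,y_v)\prod_u dy_u,
\end{equation}
where $T$ ranges over the rooted plane trees with $k$ edges.

If $S$ is a step function, Wigner's argument shows that $\nu_S$ is the limit law of symmetric block matrices with independent centred Gaussian entries of variances $S/N$ (see~\cite{AZ}). Using the same Gaussian variables for two profiles on the same space, we get
\begin{equation}\label{cont}
W_2(\nu_S,\nu_{S'})^2\leq\iint(\sqrt S-\sqrt{S'})^2\leq\iint|S-S'|.
\end{equation}
Approximation by step functions gives the existence of $\nu_S$, and this inequality, in general. If all the row integrals $\int S(x,y)\,dy$ are at most $K$, then $\nu_S$ is supported in $[-2\sqrt K,2\sqrt K]$. If they all equal $K$, then $\nu_S$ is the semicircle law of variance $K$.

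\begin{definition}
A probability measure is of \emph{Wigner type} if it is a weak limit of laws $\nu_S$.
\end{definition}

\section{Kernels with small norm}

Let $b$ be a bounded symmetric kernel on a probability space, and let $\|b\|$ be its norm as an operator on $L^2$. Let $b[N]=(b(y_i,y_j))^\circ$, for $N$ independent points $y_i$. We show that if $b$ has small values and small norm, then $b[N]$ behaves as if its entries were independent. The hypotheses resemble those in de Jong's central limit theorem for quadratic forms~\cite{dJ}.

\begin{theorem}\label{kernel}
For all $K,\epsilon>0$ there is $\delta>0$ with the following property. If $N\geq1/\delta$ and
$$\sup|b|\leq\delta,\qquad N\|b\|\leq\delta,\qquad \sup_xN\int b(x,y)^2\,dy\leq K,$$
then the L\'evy distance between $\E L(b[N])$ and $\nu_{Nb^2}$ is at most $\epsilon$.
\end{theorem}
\begin{proof}
Consider a sequence of such kernels with $K$ fixed and $\delta\to0$. The laws $\nu_{Nb^2}$ are supported in a fixed interval, so it suffices to show that the difference of the $k$th moments tends to $0$ for each $k$. We have
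$$\E N^{-1}\tr b[N]^k=\sum_H(1+o(1))I(H),\qquad I(H)=N^{v-1}\int\prod_{l=1}^kb(y_{u_l},y_{u_{l+1}})\prod_udy_u.$$
Here $H=(u_1,\dots,u_k,u_{k+1}=u_1)$ ranges over the closed walks with $u_l\neq u_{l+1}$, up to relabelling of the vertices, and $v$ is the number of vertices of $H$. Call $H$ a \emph{tree walk} if it traverses each edge of a tree exactly twice. For tree walks the numbers $I(H)$ are bounded, and they add up to the $k$th moment of $\nu_{Nb^2}$. We have to show that $I(H)\to0$ for all other walks.

Fix $s>0$ and let $n=\lceil sN\rceil$. For a kernel $c$, let $\widehat c=(c(y_i,z_j))_{i,j\leq n}$, where all the $2n$ points are independent. For a random $n\times n$ matrix $Y$, let $\|Y\|_p=(n^{-1}\E\tr|Y|^p)^{1/p}$. These norms increase with $p$ and satisfy H\"older's inequality.

\begin{lemma}\label{schatten}
For each $p<\infty$, we have $\limsup\|\widehat b\|_p\leq C\sqrt s$, where $C$ depends only on $p$ and $K$.
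\end{lemma}
\begin{proof}
We may take $p=2q$ with $q$ even. Let $\xi_1,\dots,\xi_n$ be independent copies of a bounded random vector $\xi$. The matrix Rosenthal inequality~\cite[Corollary 7.4]{MJ} gives
\begin{equation}\label{ros}
\E\tr\Bigl(\sum_j\xi_j\otimes\xi_j\Bigr)^q\leq C_q\Bigl(\tr(n\E\,\xi\otimes\xi)^q+n\E|\xi|^{2q}\Bigr).
\end{equation}
The constant does not depend on the dimension, so this also holds in Hilbert space.

We condition on the points $y_i$ and apply this to the columns of $\widehat b$. For the second term, the scalar Rosenthal inequality gives
$$\E\Bigl(\sum_ib(y_i,z)^2\Bigr)^q\leq C_q\bigl((nK/N)^q+\delta^{2q-2}nK/N\bigr)=C_q(sK)^q+o(1).$$
The matrix in the first term is the Gram matrix of the vectors $\eta_i=\sqrt n\,b(y_i,\cdot)\in L^2$. So that term equals $\tr(\sum\eta_i\otimes\eta_i)^q$, and we apply Equation~\ref{ros} again. We have $|\eta_i|^2\leq nK/N$, and
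$$\tr(n\E\,\eta\otimes\eta)^q\leq(n\|b\|)^{2q-2}\,n^2\iint b^2=o(n).$$
The claim follows.
\end{proof}

\begin{lemma}\label{holder}
Let $H$ be a closed walk as above, and let $c_1,\dots,c_k$ be bounded kernels. If $\sum1/p_l=1$, then
$$n^{v-1}\Bigl|\int\prod_lc_l(y_{u_l},y_{u_{l+1}})\prod_udy_u\Bigr|\leq\prod_l\|\widehat c_l\|_{p_l}.$$
\end{lemma}
\begin{proof}
Let $r_u$ be the number of $l\leq k$ with $u_l=u$. For each vertex $u$, take a sample $y^u_1,\dots,y^u_n$ and a diagonal matrix $Z_u$ of uniformly distributed $r_u$th roots of unity, with all choices independent. A product of $r_u$ diagonal entries of $Z_u$ has mean $1$ if their indices all agree, and mean $0$ otherwise. Let $Y_l=(c_l(y_i^{u_l},y_j^{u_{l+1}}))_{i,j\le n}$. Then $\E\tr(Z_{u_1}Y_1\cdots Z_{u_k}Y_k)$ is $n^v$ times the integral in the statement. As $Z_u$ is unitary and $Y_l$ has the law of $\widehat c_l$, H\"older's inequality gives the result.
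\end{proof}

The two lemmas give $\limsup|I(H)|\leq Cs^{k/2-v+1}$ for every $s>0$. Letting $s$ tend to $0$ or to $\infty$, we see that $I(H)\to0$ unless $k=2(v-1)$.

Suppose that $k=2(v-1)$ and that $H$ is not a tree walk. We take $s=1$. We also allow the kernel on the $l$th step to be $g_l(x)b(x,y)$, with $g_l$ bounded uniformly in $N$. As $k<2v$, some vertex $z$ is visited only once, say in the stretch $u,z,u'$. We integrate over $y_z$, using one factor of $N$.

If $u=u'$, this gives a bounded function of $y_u$, which we absorb in the next step. The shorter walk again has $k=2(v-1)$, and it is neither trivial nor a tree walk. So after repeating this we reach the case $u\neq u'$. The two steps are then replaced by a single step, with a kernel of the form
$$c(x,y)=Ng(x)\int b(x,z)g'(z)b(z,y)\,dz.$$
We have $\|\widehat c\|_2^2=N\iint c^2\leq C(N\|b\|)^2N\iint b^2\to0$. We apply Lemma~\ref{holder} with exponent $2$ on this step, and bound the other factors by Lemma~\ref{schatten}. This shows that $I(H)\to0$.
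\end{proof}

\begin{corollary}\label{lindeberg}
Consider a sequence of kernels $b$ and sample sizes $N\to\infty$. Suppose that $N\iint b^2\leq C$, that $N\|b\|\to0$, and that $N\iint b^2\mathbf 1_{|b|>\eta}\to0$ for each $\eta>0$. If $\E L(b[N])\to\nu$, then $\nu$ is of Wigner type.
\end{corollary}
\begin{proof}
Let $\eta\to0$ so slowly that $b'=b\mathbf 1_{|b|>\eta}$ satisfies $N\iint b'^2\leq\eta^3$. Fix $K$, and let $G$ be the set of $x$ with $N\int b(x,y)^2dy\leq K$ and $N\int b'(x,y)^2dy\leq\eta^2$. Its complement has measure at most $C/K+\eta$.

For $x\in G$ we have $N\int|b'(x,y)|\,dy\leq\eta$. By Schur's test, the restriction of $b'$ to $G\times G$ has norm at most $\eta/N$. So Theorem~\ref{kernel} applies to $b''=(b-b')\mathbf 1_{G\times G}$. The difference $b[N]-b''[N]$ is the sum of $b'[N]$ and a matrix of expected rank at most $2N(C/K+\eta)$, and $\E|b'[N]|_2^2\to0$. Hence $\nu$ is within L\'evy distance $2C/K$ of the closed set of laws of Wigner type. As $K$ is arbitrary, the result follows.
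\end{proof}

\section{Limit laws with finite variance}

We can now prove the dichotomy. After an affine change, a law with finite non-zero variance has mean $0$ and variance $1$. The idea is that passing to a random submatrix leaves the contribution of the diagonal to the variance unchanged, while it scales the contribution of the other entries linearly. If the diagonal is negligible, we then recognise the limit from very small submatrices. For unitarily invariant matrices, the corresponding fact is that small corners are semicircular, which follows from the work of Nica and Speicher on free compression~\cite{NS}.

\begin{theorem}\label{dich}
Suppose that a metric measure space has a limit law $\nu$ with mean $0$ and variance $1$. Then exactly one of the following holds.
\begin{enumerate}
\item[(W)] The sequence $a_N/\sqrt N$ is slowly varying and tends to $0$, $c_N=o(a_N)$, and $\nu$ is of Wigner type.
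\item[(D)] The sequence $a_N$ is slowly varying, and $A_N\approx\Delta_N$ for diagonal matrices $\Delta_N$ that are equivariant under permutations of $x_1,\dots,x_N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f_K(\lambda)=\max(-K,\min(\lambda,K))$ and $\varphi_K(\lambda)=(\lambda-f_K(\lambda))^2$. Let $K_N\to\infty$ so slowly that $B_N=f_{K_N}(A_N)$ satisfies $\E|B_N|_2^2\to1$. We have $B_N\approx A_N$. So $\E L(B_N)\to\nu$ together with the second moments, and $\lambda^2$ is uniformly integrable for these measures.

The matrix $B_N$ is exchangeable, i.e., its law is invariant under simultaneous permutations of the rows and columns. Let $\delta_N=\E B_N(1,1)^2$, so that $0\leq\delta_N\leq1+o(1)$.

\begin{lemma}\label{minor}
Consider a sequence of pairs $n\leq N$ with $N\to\infty$ and $n/N\to t\in(0,1]$. Then $\lambda^2$ is uniformly integrable for the measures $\E L(B_N^{(n)})$, and
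$$a_n^2/a_N^2=\delta_N+t(1-\delta_N)+o(1),\qquad c_n-c_N=o(a_N).$$
\end{lemma}
\begin{proof}
By interlacing, $\tr\varphi_K(B_N^{(n)})\leq\tr\varphi_K(B_N)$, which gives the uniform integrability. By exchangeability, $\E L(B_N^{(n)})$ has mean $\E B_N(1,1)=o(1)$ and second moment $\delta_N+t(1-\delta_N)+o(1)$. On the other hand,
\begin{equation}\label{nest}
B_N^{(n)}\approx A_N^{(n)}=\frac{a_n}{a_N}A_n+\frac{c_n-c_N}{a_N}I.
\end{equation}
As $\nu$ is not a point mass, tightness shows that the two coefficients are bounded. Along a subsequence where they converge to $\rho$ and $\beta$, the limit of $\E L(B_N^{(n)})$ has mean $\beta$ and variance $\rho^2$. Comparing moments gives the claim.
\end{proof}

We apply the lemma to each of the three pairs formed from $\lfloor n/2\rfloor$, $n$ and $N$. This gives
$$\delta_N+\tfrac t2(1-\delta_N)=\bigl(\delta_N+t(1-\delta_N)\bigr)\frac{1+\delta_n}2+o(1),$$
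or equivalently
\begin{equation}\label{flow}
\delta_n=\frac{\delta_N}{\delta_N+t(1-\delta_N)}+o(1).
\end{equation}
In particular, $\delta_{2n}=\delta_n/(2-\delta_n)+o(1)$.

If $\delta_{2^j}$ does not tend to $1$, it lies infinitely often in an interval $[0,\theta]$ with $0<\theta<1$. On this interval $u/(2-u)\leq u/(2-\theta)$. So the sequence eventually stays in the interval, and it tends to $0$. Using Equation~\ref{flow} with $N$ the least power of $2$ above $n$, we conclude that the whole sequence $\delta_n$ tends to $1$ or to $0$.

If $\delta_N\to1$, then $a_N$ is slowly varying by Lemma~\ref{minor}, and $\E|B_N^\circ|_2^2\to0$. So (D) holds, with $\Delta_N$ the diagonal of $B_N$.

Suppose from now on that $\delta_N\to0$. Then $a_N/\sqrt N$ is slowly varying by Lemma~\ref{minor}, and it tends to $0$ by Lemma~\ref{sqrt}. For $n=\lfloor N/2\rfloor$ we have
$$|c_N|/a_N\leq(2^{-1/2}+o(1))|c_n|/a_n+o(1),$$
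so $c_N=o(a_N)$. It remains to identify $\nu$. We first show that large entries are negligible.

\begin{lemma}\label{entries}
For each $\eta>0$, we have $N\E\bigl[B_N(1,2)^2\mathbf 1_{|B_N(1,2)|>\eta}\bigr]\to0$.
\end{lemma}
\begin{proof}
Fix $t\in(0,1)$, and let $n=\lfloor tN\rfloor$ and $Y=B_N^{(n)}/\sqrt t$. By Lemma~\ref{minor} and Equation~\ref{nest}, $\E L(Y)\to\nu$ together with the second moments. The entries of $f_K(Y)$ are bounded by $K$, so $\sum_{i,j}\varphi_K(Y_{ij})\leq\tr\varphi_K(Y)$. Dividing by $n$ and taking expectations, we get
$$\limsup N\E\,\varphi_{K\sqrt t}(B_N(1,2))\leq\int\varphi_K\,d\nu.$$
We take $K=\eta/(2\sqrt t)$ and let $t\to0$. As $x^2\mathbf 1_{|x|>\eta}\leq4\varphi_{\eta/2}(x)$, the claim follows.
\end{proof}

If $n/N$ tends to a positive limit, then $\delta_N\to0$, Equation~\ref{nest} and Lemma~\ref{entries} give
\begin{equation}\label{thin}
L\bigl(\sqrt{N/n}\,(B_N^\circ)^{(n)}\bigr)\to\nu\text{ in probability},\qquad N\E\bigl[B_N(1,2)^2\mathbf 1_{|B_N(1,2)|>n/N}\bigr]\to0.
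\end{equation}
By a diagonal argument, both statements also hold for some $n=n(N)\to\infty$ with $n/N\to0$. Fix such a sequence. Let $K=(N/n)^{1/4}$ and $B'=f_K(B_N)^\circ$. Then $\|B'\|\leq2K$, and $\E|B'-B_N^\circ|_2^2\to0$ by uniform integrability. An exchangeable matrix $Y$ with zero diagonal satisfies $\E|\sqrt{N/n}\,Y^{(n)}|_2^2\leq\E|Y|_2^2$. So the first statement in Equation~\ref{thin} holds with $B'$ in place of $B_N^\circ$.

We regard $b=\sqrt{N/n}\,B'$ as a kernel on $\{1,\dots,N\}$ with the uniform measure. Then
$$n\iint b^2=|B'|_2^2,\qquad n\|b\|=\sqrt{n/N}\,\|B'\|\to0.$$
Further, for $\eta=2\sqrt{n/N}$,
$$n\iint b^2\mathbf 1_{|b|>\eta}\leq4|B'-B_N^\circ|_2^2+\frac4N\sum_{i\neq j}B_N(i,j)^2\mathbf 1_{|B_N(i,j)|>n/N},$$
which tends to $0$ in mean. Samples of $n$ indices with and without replacement can be coupled so that they differ in at most $n^2/N=o(n)$ places on average. By exchangeability, it follows that $L(b[n])$ tends to $\nu$ in probability, and hence so does its conditional expectation given $B'$.

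For large $N$ we have $|B'|_2^2\leq3$ with probability at least $1/2$. We can therefore choose one value of $B'$ for each $N$ so that the resulting deterministic kernels, with sample sizes $n$, satisfy all the hypotheses of Corollary~\ref{lindeberg}. Thus $\nu$ is of Wigner type.
\end{proof}

For other regularly varying scales, the same method shows that a lower moment must be infinite.

\begin{proposition}\label{heavy}
Let $\nu$ be a limit law that is not a point mass, and suppose that its scale is regularly varying of index $\alpha\notin\{0,1/2\}$. Then $\alpha<1/2$ and $\int|\lambda|^{1/(1-\alpha)}\,d\nu=\infty$.
\end{proposition}
\begin{proof}
Lemma~\ref{sqrt} gives $\alpha<1/2$, so $p=1/(1-\alpha)$ lies in $(0,2)$. Suppose that the $p$th moment is finite. For an integer $m$, let $K=m^{1/p}$ and $B=f_K(A_{mN})$. As $N\to\infty$,
\begin{align*}
\E\rank(A_{mN}-B)/N&\leq K^p\,\nu(|\lambda|\geq K)+o(1),\\
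\E\Bigl|\frac{a_{mN}}{a_N}(B^\circ)^{(N)}\Bigr|_2^2&\leq K^{p-2}\int f_K^2\,d\nu+o(1),
\end{align*}
since $m^{2\alpha-1}=K^{p-2}$. Both bounds tend to $0$ as $m\to\infty$, by dominated convergence.

Letting $m$ grow slowly with $N$, we obtain $A_N\approx\Delta_N$, where $\Delta_N$ is diagonal with identically distributed diagonal entries. Hence $\E L(A_N^{(n)})\to\nu$ for $n=\lfloor N/2\rfloor$. The convergence of types theorem gives $a_n/a_N\to1$, which contradicts $\alpha\neq0$.
\end{proof}

\section{The semicircle law for homogeneous spaces}

In this section $X$ is compact and \emph{homogeneous}, i.e., its measure preserving isometries act transitively. Let $\lambda_k$ and $w$ be as in the introduction, and let $\phi_k$ be corresponding orthonormal eigenfunctions. These are continuous when $\lambda_k\neq0$.

We call $r$ a \emph{break} if $r=0$ or $|\lambda_r|>|\lambda_{r+1}|$. For a break $r$, the kernel $h_r(x,y)=\sum_{k\leq r}\lambda_k\phi_k(x)\phi_k(y)$ is invariant, and so is the kernel obtained on replacing $\lambda_k$ by $|\lambda_k|$. Both are therefore constant on the diagonal. It follows that, for all $x$ and $y$,
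\begin{equation}\label{head}
|h_r(x,y)|\leq\sum_{k\leq r}|\lambda_k|,\qquad\int(d-h_r)(x,z)^2\,d\mu(z)=w(r).
\end{equation}

We need the sufficient condition in a form that applies to subsequences.

\begin{lemma}\label{suff}
Suppose that, along a sequence $N\to\infty$, we have $w(N)>0$ and
\begin{enumerate}
\item $w(\lfloor\epsilon N\rfloor)/w(N)\to1$ for each $\epsilon\in(0,1)$,
\item $w(m)\leq Cw(N)\sqrt{N/m}$ for $1\leq m\leq N$.
\end{enumerate}
Then $\E L(D_N/\sqrt{Nw(N)})$ tends to the semicircle law of variance $1$ along this sequence.
\end{lemma}
\begin{proof}
Let $a=\sqrt{Nw(N)}$. By (2) with $m=1$, we have $a\to\infty$. For $k\geq2$,
\begin{equation}\label{eig}
k\lambda_k^2\leq2\bigl(w(\lfloor k/2\rfloor)-w(k)\bigr).
\end{equation}
So (1) shows that $m=\lfloor\epsilon N\rfloor$ satisfies $w(m)\sim w(N)$ and $N\lambda_m^2=o(w(N))$. By a diagonal argument, the same holds for some $m=o(N)$.

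Let $r<m$ be the number of $k$ with $|\lambda_k|>|\lambda_m|$. This is a break. As $w(m)\leq w(r)\leq w(m)+m\lambda_m^2$, we have $w(r)\sim w(N)$. By (2) and Equation~\ref{eig},
$$\sum_{k\leq r}|\lambda_k|\leq|\lambda_1|+C'\sqrt{w(N)}\,N^{1/4}\sum_{k\leq m}k^{-3/4}=o(a).$$

Let $b=(d-h_r)/a$. By Equation~\ref{head}, $\sup|b|\to0$, and every row integral of $Nb^2$ equals $w(r)/w(N)$, which tends to $1$. Further, $N\|b\|=N|\lambda_m|/a\to0$. As $h_r$ has rank $o(N)$, we have $D_N/a\approx b[N]$. The result follows from Theorem~\ref{kernel}.
\end{proof}

\begin{theorem}\label{homog}
For a compact homogeneous metric measure space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ has a limit law with finite non-zero variance.
\item The semicircle law is a limit law of $X$.
\item The sequence $w(N)=\sum_{k>N}\lambda_k^2$ is positive and slowly varying.
\end{enumerate}
In this case every limit law as in (1) is an affine image of the semicircle law, and almost surely
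$$L\bigl(D_N/\sqrt{Nw(N)}\bigr)\longrightarrow\frac1{2\pi}\sqrt{4-\lambda^2}\;\mathbf 1_{|\lambda|\leq2}\,d\lambda.$$
\end{theorem}
\begin{proof}
If (3) holds, then Lemma~\ref{suff} applies to the full sequence, by Potter's bound. This gives the displayed convergence, and hence (2). Clearly (2) implies (1).

Assume (1), and normalise the limit law $\nu$ to have mean $0$ and variance $1$. We first exclude the diagonal case.

\begin{lemma}
Alternative (D) of Theorem~\ref{dich} does not hold.
\end{lemma}
\begin{proof}
Suppose that it does. Let $J$ be a subset of $\{1,\dots,N\}$ of size $\lfloor N/2\rfloor$ that contains $1$. Let $G$ and $G'$ be the resolvents, at $i=\sqrt{-1}$, of the submatrices of $A_N$ and $\Delta_N$ indexed by $J$. They have norm at most $1$, so the resolvent identity gives $\E|G-G'|_2^2\to0$. By exchangeability, $g_J=G(1,1)$ satisfies
$$\E\bigl|g_J-(\Delta_N(1,1)-i)^{-1}\bigr|^2\to0.$$

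Take two such sets with $J\cap J'=\{1\}$. Given $x_1$, the variables $g_J$ and $g_{J'}$ are independent. By homogeneity their conditional laws do not depend on $x_1$, so they are independent unconditionally. Both are close to $(\Delta_N(1,1)-i)^{-1}$ in $L^2$, so the variance of the latter tends to $0$. But the law of $\Delta_N(1,1)$ is $\E L(\Delta_N)$, which tends to $\nu$. Thus $\nu$ is a point mass, a contradiction.
\end{proof}

So (W) holds, and $v(N)=a_N^2/N$ is slowly varying. We shall show that $w\sim v$.

\begin{lemma}
We have $\liminf w(r)/v(r)\geq1$.
\end{lemma}
\begin{proof}
As $r\to\infty$, choose $m$ and $N$ so that $m/r$ and $N/m$ tend to infinity, slowly enough that $v(N)\sim v(r)$. Let $r'$ be the largest break not exceeding $m$. Then $w(r)\geq(1-r/m)w(r')$. This is clear if $r'\geq r$, and otherwise it holds because $|\lambda_k|$ is constant for $r'<k\leq m$.

Let $b=(d-h_{r'})/a_N$. As $b$ is constant on the diagonal, $A_N$ is the sum of $b[N]$, a deterministic scalar matrix, and a matrix of rank at most $m=o(N)$. Variance is lower semicontinuous under weak convergence, so
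$$1\leq\liminf\E|b[N]|_2^2\leq\liminf w(r')/v(N).$$
The claim follows.
\end{proof}

In particular $w$ is positive. Let $\ell=\limsup w(N)/v(N)\in[1,\infty]$, and choose a sequence of $N$ along which $w(N)/v(N)\to\ell$. If $\ell=\infty$, we choose it so that $w(m)/v(m)\leq w(N)/v(N)$ for all $m\leq N$. In either case,
$$\frac{w(m)}{w(N)}\leq C\,\frac{v(m)}{v(N)}\qquad(1\leq m\leq N),$$
and for $m=\lfloor\epsilon N\rfloor$ the constant $C$ can be replaced by $1+o(1)$. Since $v$ is slowly varying and $w$ is non-increasing, both hypotheses of Lemma~\ref{suff} hold along this sequence.

Along the sequence we thus have two normalisations of $D_N$. Their limits are $\nu$ and the semicircle law, and both have mean $0$ and variance $1$. By the convergence of types theorem, $\nu$ is the semicircle law and $Nw(N)/a_N^2\to1$. Hence $\ell=1$, so $w\sim v$, and (3) follows.
\end{proof}

\section{Spaces with prescribed limit laws}

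We now show that the semicircle law occurs, and that Theorem~\ref{dich} is sharp in both cases. Let $Z=\{0,1\}^{\mathbb N}$, with the coin tossing measure. We regard $Z$ as the Cantor set in $\R$, and as a measure space we identify it with $[0,1]$.

\begin{theorem}\label{exist}
Every law $\nu$ of Wigner type is a limit law of a compact metric measure space, with $a_N=N^{1/2}(\log_2N)^{-3/2}$ and $c_N=0$. For the semicircle law, the space can be taken to be the circle, with Lebesgue measure and a rotation invariant metric that induces the usual topology.
\end{theorem}
\begin{proof}
We first approximate $\nu$ using profiles that change slowly.

\begin{lemma}\label{slow}
Let $\kappa_k\geq1$ be non-decreasing and unbounded. There are strictly positive profiles $U_k$ on $Z$, depending only on the first $\lfloor\log_2k\rfloor$ digits of each variable, such that $\nu_{U_k}\to\nu$, $U_k\leq\kappa_k$ and $|U_{k+1}/U_k-1|\leq1/k$.
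\end{lemma}
\begin{proof}
Write $\nu=\lim\nu_{S_j}$, with $S_j$ step functions on $[0,1]^2$. For $0\leq\theta\leq1$, consider the profile given by rescaled copies of $S_{j+1}/\theta$ on $[0,\theta]^2$ and of $S_j/(1-\theta)$ on $[\theta,1]^2$, and by zero elsewhere. These profiles form a path from $S_j$ to $S_{j+1}$ that is continuous in $L^1$. By Equation~\ref{trees}, the corresponding laws are $\theta\nu_{S_{j+1}}+(1-\theta)\nu_{S_j}$.

We take closely spaced points on these paths and approximate them in $L^1$. By Equation~\ref{cont}, we get strictly positive, locally constant profiles $S'_j$ on $Z$ with $\nu_{S'_j}\to\nu$ and $\iint|S'_{j+1}-S'_j|\to0$. We may take $S'_1=1$.

We let $U_k$ remain equal to $S'_j$ until $k$ is so large that $S'_{j+1}$ satisfies the bounds on the values and the digits. We then move along the segment to $S'_{j+1}$, subject to $|U_{k+1}/U_k-1|\leq1/k$. This takes finitely many steps, as $\sum1/k$ diverges. By Equation~\ref{cont}, $\nu_{U_k}\to\nu$.
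\end{proof}

We use the lemma with a sequence $\kappa_k\leq k^{1/4}$, to be specified later. Let
$$u_k=U_k/k^3-U_{k+1}/(k+1)^3.$$
Then $0\leq u_k\leq4U_k/k^4\leq4k^{-15/4}$ and $\sum_{j\geq k}u_j=U_k/k^3$.

Let $\epsilon_n=\pm1$ be the Rudin--Shapiro signs, which satisfy $|\sum_{n=1}^M\epsilon_ne^{in\theta}|\leq5\sqrt M$ for all $M$ and $\theta$~\cite{Ru}. Put
$$P_k(s)=2^{(1-k)/2}\sum_{2^k\leq n<2^{k+1}}\epsilon_n\cos2\pi ns.$$
These functions are orthonormal on the circle $\mathbb T=\R/\mathbb Z$, and $|P_k|\leq20$. The kernel $P_k(s-s')$ has rank $2^{k+1}$ and norm $2^{-(k+1)/2}$. On $Z\times\mathbb T\subset\R^3$, with the product measure, consider the continuous kernel
$$\Psi=\sum_{k\geq1}\Psi_k,\qquad\Psi_k\bigl((z,s),(z',s')\bigr)=\sqrt{u_k(z,z')}\,P_k(s-s').$$
By Lemma~\ref{metrise}, it suffices to show that $\E L((\Psi(x_i,x_j))/a_N)\to\nu$.

Let $\ell=\lfloor\log_2N\rfloor$, $k_\pm=\ell\pm\lfloor\sqrt\ell\rfloor$ and $a=(N/k_+^3)^{1/2}\sim a_N$. The kernel $\Psi_k$ has rank at most $(k+1)2^{k+1}$, so the terms with $k<k_-$ have total rank $o(N)$. The terms with $k_-\leq k<k_+$, divided by $a$, give a matrix $Y$ with
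$$\E|Y|_2^2\leq k_+^3\sum_{k_-\leq k<k_+}\sup u_k+O(a^{-2})=O(\ell^{-1/4}).$$
We are left with $b=a^{-1}\sum_{k\geq k_+}\Psi_k$. With an absolute constant $C$, we have
$$\sup|b|\leq C/a,\qquad N\|b\|\leq C\ell^{3/2}2^{-\sqrt\ell/2}.$$

The integral of $Nb^2$ over either circle variable is $U_{k_+}(z,z')$. So its row integrals are at most $\kappa_{k_+}$, and Equation~\ref{trees} gives $\nu_{Nb^2}=\nu_{U_{k_+}}$. The two bounds above tend to $0$ and do not depend on $\kappa$. Hence, if $\kappa_k$ grows slowly enough, Theorem~\ref{kernel} shows that $\E L(b[N])\to\nu$, as required.

For the semicircle law we take $U_k=1$ for all $k$ and omit the factor $Z$. Then $\Psi$ is rotation invariant, and so is the metric given by Lemma~\ref{metrise}.
\end{proof}

We remark that Vershik and Petrov expected such an example to have a non-integrable metric. This is not needed, but it can be arranged. We take the product with $\R$, equipped with the Cauchy distribution, and add the two metrics. The matrix $(|t_i|+|t_j|-|t_i-t_j|)$ is positive semidefinite, and it has trace $O(N)$ once an arbitrarily small proportion of the rows and columns is removed. So the limit law is unchanged.

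\begin{theorem}\label{ultra}
Every probability measure $\nu$ on $\R$ is a limit law of $Z$ with a compact ultrametric, with $a_N=(\log_2N)^{-3/2}$ and $c_N=-1/\log_2N$.
\end{theorem}
\begin{proof}
Let $\xi:Z\to\R$ have law $\nu$, and let $\eta_k$ be functions of the first $k$ digits that tend to $\xi$ almost everywhere. Let $\xi_1=0$, and let $\xi_{k+1}$ be the point closest to $\eta_{k+1}$ within distance $k^{-1/2}/10$ of $\xi_k$. Then $|\xi_k|\leq\sqrt k/5$. As $\sum k^{-1/2}$ diverges, $\xi_k\to\xi$ almost everywhere.

Put $h_0=2$ and $h_k=k^{-1}-k^{-3/2}\xi_k$. For $k\geq1$, the difference $h_k-h_{k+1}$ is within $\frac25k^{-2}$ of $1/(k(k+1))$, so it lies in $(0,2k^{-2}]$. Also $h_k\to0$ uniformly. For $x\neq y$, let $d(x,y)=h_k(x)$, where $k$ is the length of the common initial segment of $x$ and $y$. This is an ultrametric inducing the topology of $Z$, and
$$d(x,y)=h_0-\sum_{k\geq1}(h_{k-1}-h_k)(x)\,\mathbf 1\{\text{$x$ and $y$ share their first $k$ digits}\}.$$

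Let $\ell=\lfloor\log_2N\rfloor$ and $k_\pm=\ell\pm\lfloor\ell^{1/4}\rfloor$. In $D_N$, the constant and the terms with $k\leq k_-$ have total rank at most $2^{k_-}=o(N)$. The terms with $k_-<k\leq k_+$ give a semidefinite matrix with trace $O(N\ell^{-7/4})=o(Na_N)$. The expected proportion of sample points that share $k_+$ digits with another is at most $N2^{-k_+}=o(1)$. Outside their rows and columns, the remaining terms give the diagonal matrix with entries $-h_{k_+}(x_i)$. Thus $A_N\approx\operatorname{diag}(\xi(x_i))$, and the result follows.
\end{proof}

\section{Submanifolds of Euclidean space}\label{euclid}

We end with the spaces for which Vershik's question was first studied~\cite{BBS}, such as cubes and spheres with the Euclidean distance. Let $\omega_n$ be the volume of the unit ball in $\R^n$, and let $\gamma_n=2^n\pi^{(n-1)/2}\Gamma(\frac{n+1}2)$.

\begin{theorem}\label{flat}
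For each $n\geq1$ there is a positive random variable $\Lambda=\Lambda(n)$ with the following property. Let $X$ be an $n$-dimensional $C^1$ submanifold of a Euclidean space, with the Euclidean distance, and let $\mu$ have density $f$ with respect to volume. Then $L(N^{1/n}D_N)$ converges almost surely to the law of $-f(x)^{-1/n}\Lambda$, where $x$ has law $\mu$ and is independent of $\Lambda$. Further,
$$P(\Lambda>s)\sim\frac{\omega_n}{(2\pi)^n}\Bigl(\frac{\gamma_n}s\Bigr)^{n/(n+1)}\quad(s\to\infty),\qquad P(\Lambda\leq s)\sim\frac{\omega_n}2s^n\quad(s\to0).$$
\end{theorem}

Here the scale has index $\alpha=-1/n$, and $1/(1-\alpha)=n/(n+1)$. So the exponent in Proposition~\ref{heavy} is optimal for these indices.

\begin{proof}
For $R>0$ we have $-|z|=\kappa_R(z)-R/\sqrt\pi-g_R(z)$, where
$$\kappa_R(z)=\frac1{\sqrt\pi}\int_0^Re^{-|z|^2/r^2}dr,\qquad g_R(z)=\frac1{\sqrt\pi}\int_R^\infty(1-e^{-|z|^2/r^2})\,dr\leq\frac{|z|^2}R.$$
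Let $y_i=N^{1/n}x_i$, and consider the matrices
$$T=-N^{1/n}D_N,\qquad K_R=(\kappa_R(y_i-y_j)),\qquad G_R=-(g_R(y_i-y_j)).$$
Gaussian kernels are positive definite. So $K_R$ is positive semidefinite and increases with $R$. As quadratic forms on the vectors with zero sum, we have $T=K_R+G_R$ and $G_R\geq0$.

Assume first that $f$ is bounded, compactly supported and continuous almost everywhere. Let $F(s)$ and $F_R(s)$ be the expected proportions of the eigenvalues of $T$ and $K_R$ that exceed $s$.

\begin{lemma}\label{cells}
There is a constant $C$ such that, for all $R,\ell,u>0$ and all large $N$,
$$F_R(s)-\frac1N\leq F(s)\leq F_R(s-u)+C\ell^{-n}+\frac{\ell^2}{Ru}.$$
\end{lemma}
\begin{proof}
The first inequality follows from the minimax principle. For the second, divide the points $y_i$ into at most $CN\ell^{-n}$ groups of diameter at most $\ell$. Let $V$ be the space of vectors with zero sum on each group. The trace of $G_R$ on $V$ is
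$$\sum_{\text{groups }J}\frac1{|J|}\sum_{i,j\in J}g_R(y_i-y_j)\leq N\ell^2/R.$$
So $G_R\leq u$ on a subspace of codimension at most $N\ell^2/(Ru)$ in $V$, and the minimax principle applies again.
\end{proof}

We expand $\tr K_R^k$ over closed walks $H$ as in the proof of Theorem~\ref{kernel}, now allowing $u_l=u_{l+1}$. We fix the point at one vertex and rescale the others by $N^{1/n}$ around it. As $\kappa_R$ has Gaussian decay, dominated convergence gives
$$\E N^{-1}\tr K_R^k\to\sum_HJ_R(H)\int f^{v-1}d\mu,\qquad J_R(H)=\int_{(\R^n)^{v-1}}\prod_l\kappa_R(z_{u_l}-z_{u_{l+1}})\,dz,$$
where $z_{u_1}=0$. There are at most $k!$ walks, and integration along a spanning tree gives $J_R(H)\leq C_R^k$. So these moments determine a law.

For the uniform measure on the unit cube in $\R^n$, let $\Lambda_R$ have this law. A change of variables gives
\begin{equation}\label{scaling}
J_{\sigma R}(H)=\sigma^{k+n(v-1)}J_R(H).
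\end{equation}
Hence, in general, $\E L(K_R)$ tends to the law of $\sigma^{-1}\Lambda_{\sigma R}$, where $\sigma=f(x)^{1/n}$.

The variables $\Lambda_R$ increase stochastically with $R$. By Lemma~\ref{cells} for the cube they are tight, so they converge in law to a variable $\Lambda$. We now let $N$, $R$ and $\ell$ tend to infinity in Lemma~\ref{cells}, in that order, and then let $u\to0$. This shows that $\E L(T)$ tends to the law of $f(x)^{-1/n}\Lambda$. A general density is handled by approximation in $L^1$, since samples from nearby densities can be coupled to agree at most of the points.

It remains to prove the asymptotics, for which we use the cube. Lemma~\ref{cells} gives
\begin{equation}\label{sandwich}
P(\Lambda_R>s)\leq P(\Lambda>s)\leq P(\Lambda_R\geq s-u)+C\ell^{-n}+\ell^2/(Ru).
\end{equation}

Let $s\to\infty$. Put $\sigma=s^{1/(n+1)}$ and $R=M\sigma$, with $M$ fixed. By Equation~\ref{scaling}, for $k\geq1$,
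$$\sigma^n\,\E(\Lambda_R/s)^k=\sum_H\sigma^{n(v-k)}J_M(H)\to(2\pi)^{-n}\int\widehat\kappa_M(\xi)^k\,d\xi,$$
as only the walk with $v=k$ survives. Here
$$\widehat\kappa_M(\xi)=\pi^{(n-1)/2}\int_0^Mr^ne^{-r^2|\xi|^2/4}\,dr$$
is the Fourier transform of $\kappa_M$, which is bounded and strictly decreasing in $|\xi|$. We apply the method of moments to the finite measures $\sigma^n\lambda\,P(\Lambda_R/s\in d\lambda)$. For each $\theta>0$, it gives
$$\sigma^nP(\Lambda_R>\theta s)\to(2\pi)^{-n}\vol\{\widehat\kappa_M>\theta\},$$
and the same holds with a weak inequality on the left. In Equation~\ref{sandwich} we take $\ell=M^{1/3}\sigma$ and $u=\epsilon s$, so that the error terms are $\sigma^{-n}(CM^{-n/3}+M^{-1/3}/\epsilon)$. As $M\to\infty$, $\widehat\kappa_M(\xi)$ increases to $\gamma_n|\xi|^{-n-1}$. Letting $M\to\infty$ and then $\epsilon\to0$ gives the first asymptotic formula.

Now let $s\to0$, always after letting $N\to\infty$. Put $R=s^{9/10}$ and $\rho=s^{4/5}$, and fix $\epsilon\in(0,1/2)$. Join $y_i$ and $y_j$ if $|y_i-y_j|\leq\rho$. The expected number of points in components of size at least $3$ is $O(N\rho^{2n})=o(Ns^n)$. For fixed $\theta$, the expected number of two point components of diameter at most $\theta s$ is $(\frac12\omega_n\theta^n+o(1))Ns^n$.

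The entries of $K_R$ between different components have expected sum at most $N\int_{|z|>\rho}\kappa_R=o(Ns^{n+1})$. This sum bounds the trace norm of the matrix they form. So that matrix has norm at most $\epsilon s$ on a subspace of expected codimension $o(Ns^n)$.

Consider the diagonal blocks of $K_R$. A one point component has eigenvalue $\kappa_R(0)=R/\sqrt\pi$, which is much larger than $s$. A two point component with difference $z$ has eigenvalues $\kappa_R(0)\pm\kappa_R(z)$. The smaller one is $|z|-g_R(z)$, which increases with $|z|$ and equals $(1+o(1))|z|$ when $|z|=O(s)$. With the first inequality of Lemma~\ref{cells}, and as $\epsilon$ is arbitrary, we obtain
$$P(\Lambda\leq s)\leq(\tfrac12\omega_n+o(1))s^n.$$
In particular $\Lambda>0$ almost surely.

For the reverse inequality, consider the span of the vectors $e_i-e_j$ over the two point components of diameter at most $(1-2\epsilon)s$. On this span, the block diagonal part of $K_R$ is at most $(1-2\epsilon)s$. The form $G_R$ is non-negative there, and its trace is at most $s^2/R=o(s)$ times the dimension. So $T\leq s$ on a subspace of expected codimension $o(Ns^n)$ in the span. Hence
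$$P(\Lambda\leq s)\geq(\tfrac12\omega_n(1-2\epsilon)^n-o(1))s^n.$$
As $\epsilon$ is arbitrary, this completes the proof.
\end{proof}

\end{document}
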